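\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Anyon sectors and channel conversion of mixed states in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that superselection sectors decide when one mixed state of a two-dimensional spin system can be converted into another. We consider factor states that satisfy approximate Haag duality, a split property and a recovery condition for cones, and whose two-cone index is finite. The sectors of such a state form a unitary braided fusion category, which need not be modular. We show that $\omega$ can be converted into $\varphi$ by a channel with gates in arbitrarily narrow cones if and only if there is a unitary braided tensor functor from the category of $\varphi$ to that of $\omega$. Two layers of gates always suffice. This yields a complete invariant for the corresponding mixed-state phases.

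As an application we verify the hypotheses for the fully dephased abelian quantum double models, and determine all conversions between them.
\end{abstract}

\section{Introduction}
The anyons of Kitaev's quantum double model~\cite{Ki} can be recovered from its ground state on the plane as superselection sectors localised in cones, following Doplicher, Haag and Roberts~\cite{DHR}. For abelian groups this was done by Fiedler and Naaijkens~\cite{FN}, with Haag duality as the main ingredient. Duality and sector theory have since been established for non-abelian groups~\cite{OPR,BHNV} and under the entanglement bootstrap axioms~\cite{KO}. Ogata showed that an approximate form of duality already yields a braided category which is constant on gapped phases~\cite{Og1}. These results lead from a state to a category. One would also like to go back, and to know how much of the state the category determines.

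The question is particularly sharp in the presence of noise. Two mixed states are said to be in the same phase if each can be obtained from the other by a shallow channel~\cite{CP}. Decoherence produces anyon theories with degenerate braiding, and it has been proposed that braided fusion categories organise the mixed-state phases in two dimensions~\cite{SP,EC,WWW}. Ogata attached a braided category to mixed states, and proved that a finite depth channel induces a faithful functor from the category of the output to that of the input~\cite{Og2}; see also~\cite{Og3}. This is a necessary condition for conversion. To our knowledge no general sufficient condition is known. The closest result we are aware of is that of Kim and Ranard~\cite{KR}, who map pure entanglement bootstrap states with a gappable boundary to string-net states.

Here we prove that the existence of a braided functor is both necessary and sufficient (Theorem~\ref{thm:main}). The theorem applies to a class of states that we call \emph{rational}, defined by four conditions on the cone algebras. Neither purity, nor a Hamiltonian, nor the absence of chirality is assumed. It follows that rational phases are classified by a canonical retract of the anyon category, and by the category itself when there are no transparent bosons.

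Our channels are adapted to cones. A gate must be narrow as seen from the origin, but its radial extent is not restricted, and the target state is reached up to quasi-equivalence. Finite depth channels with local gates are a special case. The obstruction we find therefore applies to them, but our construction does not produce channels of that special kind.

The proof has two parts. First we show that the dual algebra of several cones is spanned by charge transporters. For conformal nets this is due to Kawahigashi, Longo and M\"uger~\cite{KLM}, and Naaijkens introduced the corresponding index for pure states of spin systems~\cite{Na}. For mixed states we can neither pass to commutants nor use intermediate type~I factors, and these steps require different arguments. Second, we prepare the target state in separated cones and fill the gaps by recovery maps. Without anyons this is the strategy of Brand\~ao and Kastoryano~\cite{BK}. With anyons the cones have to share charge, and the functor tells us how to take the required transporters from the initial state. For this we use the canonical object of Longo and Rehren~\cite{LR}.

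Section~\ref{sec:setting} introduces the states and channels, and Section~\ref{sec:sectors} develops their sector theory. The main theorem is proved in Section~\ref{sec:conv}. Sections~\ref{sec:phases} and~\ref{sec:qd} apply it to the classification of phases and to the quantum double model. We close with some open problems.

\section{Mixed states and cone algebras}\label{sec:setting}
A spin system consists of matrix algebras of bounded size at the points of a planar lattice, placed so as to avoid the origin. Its quasi-local algebra is denoted by $\A$. An \emph{arc} is an open, non-empty, non-dense interval $I$ of the unit circle. We write $I^c$ for the interior of its complement, and $I\Subset J$ if $\overline I\subset J$. Arcs are \emph{separated} if their closures are disjoint, and the arcs between them are their \emph{gaps}. The spins with direction in $I$ generate the cone algebra $\A(I)$.

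Let $\varphi$ be a factor state with GNS representation $\pi$. Put $M=\pi(\A)''$ and $\R(I)=\pi(\A(I))''$. Each $\R(I)$ is an injective factor. For separated arcs $K_1,\dots,K_n$ we define
\[
N(K_1,\dots,K_n)=\bigvee_j\R(K_j),\qquad
\Nh(K_1,\dots,K_n)=M\cap\Big(\bigvee_{D\text{ a gap}}\R(D)\Big)'.
\]
If no spin lies on a boundary ray, then $N\subset\Nh$ is an irreducible inclusion of factors.

\begin{definition}
A factor state is \emph{rational} if the following conditions hold.
\begin{itemize}
\item[(H)] $\R(I^c)'\cap M\subset\R(J)$ whenever $I\Subset J$.
\item[(S)] For separated $J,L$, multiplication extends to an isomorphism $\R(J)\,\overline\otimes\,\R(L)\to N(J,L)$.
\item[(R)] If $D\Subset\widetilde D$, there is a non-zero normal completely positive map $M\to\R(D^c)$ which is a bimodule map over $\R(\widetilde D^c)$.
\item[(F)] For almost all separated pairs $J,L$, the inclusion $N(J,L)\subset\Nh(J,L)$ has finite index.
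\end{itemize}
\end{definition}

Condition (H) is the form that approximate Haag duality for mixed states~\cite{Og2} takes in~\cite[Remark 2.6]{LL}. Condition (S) is the approximate split property in tensor product form. Condition (R) says that an erased cone can be restored by acting in a wider one. It is the analogue for cones of a finite Markov length~\cite{SH}. For pure states it follows from (H) and (S), by slicing over an intermediate type~I factor.

Tensoring with a pure product state preserves these conditions. We always do so, which makes all cone algebras properly infinite. Next, (H) implies that
\begin{equation}\label{eq:hd}
\R(I^c)'\cap M=\R(I)
\end{equation}
for almost every arc. Indeed, as in~\cite[Section 2]{LL}, a failure at $I$ forces a jump of one of the functions $J\mapsto\|\psi|_{\R(J)}\|$, where $\psi$ runs through a countable dense subset of $M_*$. These functions are lower semicontinuous, and monotone when $J$ is widened about its centre, so Fubini's theorem applies.

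A sequence of independent uniformly distributed directions thus almost surely gives a dense set which contains no direction of a spin, and for which \eqref{eq:hd} and (F) hold whenever all endpoints lie in it. We fix one such set for the states under discussion and only use arcs with endpoints in it. Then $\R(I)$ is generated by the algebras of the pieces of any subdivision of $I$. In particular $\R(J)\cap\R(J\setminus J_0)'=\R(J_0)$ for $J_0\subset J$.

\begin{lemma}\label{lem:compress}
If $D\Subset\widetilde D$, there is a normal unital $*$-homomorphism $\chi:M\to\R(D^c)$ which is the identity on $\R(\widetilde D^c)$.
\end{lemma}
\begin{proof}
Put $P=\R(\widetilde D^c)$ and $Q=\R(D^c)$, and let $\Phi$ be the map in (R). Completing $M\odot L^2(Q)$ for the form $\langle x\otimes\xi,x'\otimes\xi'\rangle=\langle\xi,\Phi(x^*x')\xi'\rangle$ gives a non-zero $M$--$Q$ bimodule $\mathcal K$. We have $p\otimes\xi=1\otimes p\xi$ for $p\in P$. Hence for $y\in\R(\widetilde D)$ the map $\xi\mapsto y\otimes\xi$ is a bounded $P$--$Q$ bimodule map. The ranges of these maps span $\mathcal K$, because $M=\R(\widetilde D)\vee P$.

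The endomorphism algebra $P'\cap Q$ of the $P$--$Q$ bimodule $L^2(Q)$ is a properly infinite factor. A countably infinite multiple of $\mathcal K$ is therefore isomorphic to $L^2(Q)$ as a $P$--$Q$ bimodule. Transporting the left action of $M$ gives $\chi$.
\end{proof}

We describe channels in the Heisenberg picture and in dilated form.

\begin{definition}
A \emph{layer} of width $\delta$ is a unital $*$-homomorphism $h:\A'\to\A\otimes\A_0$ between spin systems such that $h(\A'(I))\subset(\A\otimes\A_0)(I)$ for each arc $I$ of some partition of the circle into arcs of length at most $\delta$. Here $\A$ is the input, $\A'$ is the output, and the ancilla $\A_0$ is in a pure product state $\eta$. A \emph{channel} is a finite composition of layers, and its width is the sum of their widths. A channel $h$ \emph{converts} $\omega$ into $\varphi$ if $(\pi_\omega\otimes\pi_\eta)\circ h$ is quasi-equivalent to $\pi_\varphi$.
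\end{definition}

The output state then agrees with $\varphi$, with an error tending to zero in norm, outside a sufficiently large disc~\cite[Corollary 2.6.11]{BR}.

Suppose that $\varphi$ arises from a factor state $\omega$ by adding ancillas, applying a finite depth circuit of local unitaries and taking a partial trace. Then $\omega$ can be converted into $\varphi$ with arbitrarily small width. To see this, drop the gates in a large disc, which changes the circuit by an inner automorphism. Each step of the circuit then splits into two layers with staggered partitions. The output generates a factor, which gives the quasi-equivalence.

\section{Sector theory}\label{sec:sectors}
Throughout this section the state is rational.

\subsection{The two-cone inclusion}
We recall some facts on irreducible inclusions $N\subset\Nh$ of properly infinite factors with finite index $\mu$, see~\cite{Lo,LR,PP}. There is a unique normal conditional expectation $\E$ onto $N$, and $\mu^{-1}$ is the best constant in the Pimsner--Popa inequality $\E(x)\geq\mu^{-1}x$ for $x\ge0$. There is an isometry $v\in\Nh$ with $\E(vv^*)=\mu^{-1}$. We call any such isometry a \emph{basis element}. Every $y\in\Nh$ is uniquely of the form $nv$ with $n\in N$, namely with $n=\mu\E(yv^*)$. Two basis elements differ by a unitary of $N$. The equation $vn=\theta(n)v$ defines the dual canonical endomorphism $\theta$ of $N$. It is self-conjugate, has dimension $\mu$, and is a finite sum of irreducibles.

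\begin{lemma}\label{lem:index}
The index $\mu$ of $N(J,L)\subset\Nh(J,L)$ does not depend on the pair. If $J_0\subset J$ and $L_0\subset L$, then a basis element for $(J_0,L_0)$ is also one for $(J,L)$.
\end{lemma}
\begin{proof}
The expectation for $(J,L)$ maps $\Nh(J_0,L_0)$ into the commutant of $\R(J\setminus J_0)$ and $\R(L\setminus L_0)$ in $N(J,L)$. By (S) and \eqref{eq:hd} this is $N(J_0,L_0)$. The expectations are thus compatible, and $\mu(J_0,L_0)\le\mu(J,L)$.

Now divide a gap $K$ of $(J,L)$ into consecutive arcs $J_1,D,L_1$, with $J_1$ next to $J$. Take $\chi$ from Lemma~\ref{lem:compress} for $D\Subset K$. It maps $\R(K)$ into $\Nh(J_1,L_1)$ and fixes $\R(K^c)$ pointwise. The algebra $\Nh(J,L)$ lies both in $\R(K^c)$ and in $\R(J)\vee\R(K)\vee\R(L)$. Applying $\chi$ gives
\[
\Nh(J,L)\subset\R(J)\vee\Nh(J_1,L_1)\vee\R(L).
\]
Let $v_1$ be a basis element for $(J_1,L_1)$, and let $N^+$ and $\E^+$ belong to the pair obtained by joining $J_1$ to $J$ and $L_1$ to $L$. Since $v_1$ commutes with $\R(J)$ and $\R(L)$, the right-hand side is the weak closure of $N^+v_1$. The coefficient of $v_1$ is recovered by $\E^+$, so this space is already closed. For $y=nv_1$ we have
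\[
yy^*\le nn^*=\mu(J_1,L_1)\,\E^+(yy^*).
\]
Hence $\mu(J,L)\le\mu(J_1,L_1)$.

Together with monotonicity, this shows that $\mu(J,L)\le\mu(J',L')$ whenever $J'$ and $L'$ lie in one gap of $(J,L)$. That relation between pairs is symmetric, and any two pairs are joined by a chain of related ones. So $\mu$ is constant. The last claim follows from the compatibility of the expectations.
\end{proof}

\begin{lemma}\label{lem:multi}
Let $K_1,\dots,K_n$ be separated arcs in cyclic order, and let $v_j$ be a basis element for $(K_j,K_{j+1})$. Every $y\in\Nh(K_1,\dots,K_n)$ has the form $tv_1\cdots v_{n-1}$ with a unique $t\in N(K_1,\dots,K_n)$. There is a faithful normal conditional expectation $E$ onto $N(K_1,\dots,K_n)$ with $E(yy^*)=\mu^{1-n}tt^*$.
\end{lemma}
\begin{proof}
Let $K$ be the arc from $K_1$ to $K_{n-1}$. Then $v_{n-1}$ is a basis element for $(K,K_n)$, so $y=y'v_{n-1}$ with $y'=\mu\E(yv_{n-1}^*)$. This element commutes with the algebras of the gaps inside $K$. It therefore lies in $\Nh(K_1,\dots,K_{n-1})\,\overline\otimes\,\R(K_n)$. Proceed by induction, and let $E$ be the composition of the expectations used.
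\end{proof}

The next lemma separates the charges carried by the two cones.

\begin{lemma}\label{lem:product}
Every irreducible summand $\sigma$ of the endomorphism $\theta$ of $N=\R(J)\,\overline\otimes\,\R(L)$ is unitarily equivalent to a product $\rho\otimes\rho'$.
\end{lemma}
\begin{proof}
We first move $\sigma(\R(J))$ into the first tensor factor. Choose a third arc $K$ in a gap. Let $v,v_1,v_2$ be basis elements for $(J,L)$, $(J,K)$ and $(K,L)$, and let $\theta_1$ belong to $v_1$. By Lemma~\ref{lem:multi}, $v=tv_1v_2$ with $t\in N(J,K,L)$. The expectation $E$ maps $\Nh(J,L)$ into $N(J,K,L)\cap\R(K)'=N$. It thus restricts to $\E$, and $tt^*=\mu$. As $v_2$ commutes with $\R(J)$, uniqueness of the expansion gives
\[
\theta(a)t=t\theta_1(a),\qquad a\in\R(J).
\]

The operators $\theta_1(a)$ do not involve $\R(L)$. Regard $L^2(N)$ as an $\R(J)$--$N$ bimodule with left action $\sigma$. By means of $t^*$ it embeds in $\mathcal K\otimes L^2(\R(L))$ for some $\R(J)$--$\R(J)$ bimodule $\mathcal K$. The range projection in $\operatorname{End}(\mathcal K)\,\overline\otimes\,\R(L)$ is properly infinite, because $\sigma(\R(L))$ commutes with both actions. It is therefore equivalent to its central support, which has the form $z\otimes1$. As a right module $z\mathcal K$ is isomorphic to $L^2(\R(J))$, since both have properly infinite commutant. After conjugating $\sigma$ by a unitary we thus have
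\[
\sigma(a\otimes1)=\alpha(a)\otimes1
\]
for an endomorphism $\alpha$ of $\R(J)$. The conjugate $\bar\sigma$ is also a summand of $\theta$, so we may assume that $\bar\sigma(a\otimes1)=\beta(a)\otimes1$ as well.

Put $Q=\alpha(\R(J))'\cap\R(J)$. Then $\sigma(\R(L))\subset Q\,\overline\otimes\,\R(L)$, and $Q$ is a factor because $\sigma$ is irreducible. We claim that it is of type~I. Choose $r\in\Hom(\id,\bar\sigma\sigma)$ and $\bar r\in\Hom(\id,\sigma\bar\sigma)$ with $\bar r^*\sigma(r)=1$. The spaces $\Hom(\id,\beta\alpha)$ and $\Hom(\id,\alpha\beta)$ are Hilbert spaces in the operator norm. Expand $r=\sum_i r_i\otimes n_i$ and $\bar r=\sum_k\bar r_k\otimes m_k$ in orthonormal bases of these spaces. Since $\bar r^*\sigma(r)\neq0$, some $c=\bar r_k^*\alpha(r_i)\in Q$ is non-zero. For $x\in Q$ we have
\[
\beta(x)r_i\in\Hom(\id,\beta\alpha),\qquad \bar r_k^*\alpha(\beta(x)r_i)=xc.
\]
So the map $x\mapsto xc$ factors through a Hilbert space. Choose $c'\in Q$ such that $p=cc'$ is a non-zero projection. Then the identity map of $pQp$ factors through a Hilbert space. Hence $pQp$ is a reflexive $C^*$-algebra, and so finite dimensional. This proves the claim.

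Write the matrix units of $Q$ as $s_is_k^*$ with isometries $s_i\in\R(J)$. Choose equally many isometries $s_i'\in\R(L)$ with orthogonal ranges summing to one. Conjugation by the unitary $\sum_i s_i^*\otimes s_i'$ moves $Q$ into $\R(L)$ and keeps $\alpha(\R(J))$ in $\R(J)$. It brings $\sigma$ into product form.
\end{proof}

\subsection{The category of sectors}
Following~\cite{Og2}, a \emph{sector} is a unital $*$-homomorphism $\rho:\A\to M$ such that for every arc $I$ there is a unitary $u\in M$ with $\Ad u\circ\rho=\pi$ on $\A(I^c)$. The space $\Hom(\rho,\sigma)$ consists of the intertwiners from $\rho$ to $\sigma$ that lie in $M$. We say that $\rho$ is \emph{localised} in $I$ if $\rho=\pi$ on $\A(I^c)$.

Given \eqref{eq:hd}, the usual theory applies. A sector localised in $I$ extends to a normal endomorphism of $\R(J)$ for every $J\supset I$. The intertwiners between two such sectors are exactly the intertwiners between these endomorphisms. After cutting the circle at a point $\infty$, composition defines a tensor product of sectors localised away from $\infty$. The braiding is $\varepsilon(\rho,\sigma)=w^*\rho(w)$, where $w$ transports $\sigma$ to the right of $\rho$. In particular $\varepsilon(\rho,\sigma)=1$ if $\rho$ is localised to the left of $\sigma$. The choice of cut is immaterial up to braided equivalence. We denote by $\C(\varphi)$ the category of finite direct sums of irreducible sectors.

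\begin{proposition}\label{prop:klm}
\begin{enumerate}[(i)]
\item $\C(\varphi)$ is a unitary braided fusion category, and $\mu=\sum_\rho d(\rho)^2$, summed over the classes of irreducible sectors.
\item Let $\rho$ be a finite index endomorphism of $\R(J)$ with $\rho=\Ad y|_{\R(J)}$ for a unitary $y\in\Nh(J,L)$. Then $\rho$ is the restriction of an object of $\C(\varphi)$.
\item Let $K_1,\dots,K_n$ be separated arcs, with $\infty$ in the last gap. In each $K_j$ fix representatives of the irreducible sectors. For each product $\tau=\tau_1\cdots\tau_n$ of these, fix a basis $\psi_{\tau,k}$ of $\Hom(\id,\tau)$. Then every element of $\Nh(K_1,\dots,K_n)$ is uniquely of the form $\sum n_{\tau,k}\psi_{\tau,k}$ with coefficients in $N(K_1,\dots,K_n)$, and the coefficients depend normally on it.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:product}, $\theta=\sum_i t_i(\rho_i\otimes\rho_i')(\cdot)t_i^*$ with isometries $t_i\in N(J,L)$ and irreducible endomorphisms $\rho_i,\rho_i'$ of finite index. Extend $\rho_i$ to a homomorphism $\A\to M$ by letting it equal $\pi$ on $\A(J^c)$, and likewise for $\rho_i'$. The classes of these homomorphisms under conjugation in $M$ do not depend on the basis element $v$. Here we use that slicing an equivalence between irreducible products gives equivalences between the factors.

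If we enlarge $J$ and $L$, we may keep $v$ by Lemma~\ref{lem:index}. The new $\theta$ extends the old one and is trivial on the added arcs, whose algebras commute with $v$ and the $t_i$. The homomorphisms $\rho_i$ and $\rho_i'$ are therefore unchanged. Any two pairs are connected by enlarging and shrinking arcs. Hence each class has a representative localised in any given arc, so the $\rho_i$ and $\rho'_i$ are sectors.

Suppose that $\rho$ is an irreducible endomorphism of $\R(J)$, and that $ya=\rho(a)y$ on $\R(J)$ for some non-zero $y\in\Nh(J,L)$. Writing $y=nv$ gives $n\theta(a\otimes1)=(\rho(a)\otimes1)n$. Slicing some non-zero $nt_i$ shows that $\rho\cong\rho_i$. This proves (ii). It also shows that every irreducible sector is equivalent to some $\rho_i$, since its transporters between $J$ and $L$ lie in $\Nh(J,L)$.

For sectors $\rho$ and $\rho'$ localised in $J$ and $L$, the map $n\mapsto nv$ identifies $\Hom(\theta,\rho\otimes\rho')$ with $\Hom(\id,\rho\rho')$. Thus $\Hom(\id,\rho_i\rho_i')\neq0$. Both sectors have finite index on an arc containing $J$ and $L$, so Frobenius reciprocity shows that $\rho_i'$ is conjugate to $\rho_i$. It also shows that each $\rho\otimes\bar\rho$ occurs in $\theta$ exactly once. Products of sectors of finite index have finite index, and (i) follows.

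Finally, $v=\sum_it_i\psi_i$ with $\psi_i=t_i^*v\in\Hom(\id,\rho_i\rho_i')$. Insert this in Lemma~\ref{lem:multi} and decompose the sectors in each $K_j$. This gives the expansion in (iii). The operator $E(\psi_{\tau,k}\psi_{\tau',k'}^*)$ intertwines irreducible endomorphisms of $N(K_1,\dots,K_n)$. It vanishes for $\tau\ne\tau'$, and for $\tau=\tau'$ these operators form a positive definite scalar matrix. Hence $E$ recovers the coefficients.
\end{proof}

\section{Conversion of states}\label{sec:conv}
Let $\omega$ and $\varphi$ be rational states, possibly on different spin systems. We distinguish their algebras by subscripts. By a \emph{braided functor} we mean a unitary braided tensor functor. It need not be full.

\subsection{From channels to functors}
For finite depth channels the following result is due to Ogata~\cite{Og2}. We give the argument in our setting.

\begin{proposition}\label{prop:nec}
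If a channel of width at most $1/100$ converts $\omega$ into $\varphi$, there is a braided functor $\C(\varphi)\to\C(\omega)$.
\end{proposition}
\begin{proof}
Replace $\omega$ by $\omega\otimes\eta$. This does not change $\mu$, so by Proposition~\ref{prop:klm} the fully faithful functor $\rho\mapsto\rho\otimes\id$ is an equivalence of sector categories. The channel extends to a normal unital homomorphism $\Theta:M_\varphi\to M_\omega$ which widens arcs by at most $1/100$ on each side.

Fix an arc $J$ of length about $1$ opposite to $\infty$, and a short arc $I$ at its centre. Call an arc \emph{far} if it lies between $J$ and $\infty$ on the right, at distance at least $1/10$ from $J$. For $\rho\in\C(\varphi)$ localised in $I$, let $u_\rho$ transport $\rho$ to a short far arc, and put
\[
\widetilde\rho(x)=\Theta(u_\rho)^*\,x\,\Theta(u_\rho),\qquad x\in\R_\omega(J).
\]
Two choices of $u_\rho$ differ by a unitary in the algebra of a far arc, so they give the same map. The operator $u_\rho$ lies in the algebras of both arcs that join $I$ to the new localisation region. Hence $\Theta(u_\rho)\in\Nh_\omega(J,L)$ for a short arc $L$ around that region. Using two separated choices of $L$, we see that $\widetilde\rho(x)$ commutes with $\R_\omega(J^c)$. Thus $\widetilde\rho$ is an endomorphism of $\R_\omega(J)$. It is trivial away from a small neighbourhood of $I$, and $\widetilde\rho\Theta=\Theta\rho$ on the algebra of the central half of $J$.

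If $t\in\Hom(\rho,\sigma)$, then $u_\sigma tu_\rho^*$ lies in the algebra of a far arc, so $\Theta(t)\in\Hom(\widetilde\rho,\widetilde\sigma)$. If $u_\rho$ ends beyond $u_\sigma$, then $u_\sigma u_\rho$ transports $\rho\sigma$, so $\widetilde{\rho\sigma}=\widetilde\rho\,\widetilde\sigma$. We obtain a strict tensor $*$-functor. It preserves the conjugate equations, so $\widetilde\rho$ has finite index. By Proposition~\ref{prop:klm}(ii) it belongs to $\C(\omega)$. Finally, if $w$ moves $\sigma$ to the right within the central half of $J$, then $\Theta(w)$ does the same for $\widetilde\sigma$. As $\Theta(w^*\rho(w))=\Theta(w)^*\widetilde\rho(\Theta(w))$, the functor is braided.
\end{proof}

\subsection{From functors to channels}
Now let $F:\C(\varphi)\to\C(\omega)$ be a braided functor. Divide the circle into short consecutive arcs $K_1,D_1,\dots,K_n,D_n$. Divide each $K_j$ into a left, a middle and a right part $K_j^l,K_j^m,K_j^r$. Choose a point in each $D_j$, and let the one in $D_n$ be the cut $\infty$. These points divide the circle into arcs $Q_j\supset K_j$. Write $Q_j^l$ and $Q_j^r$ for the parts of $Q_j$ to the left and right of $K_j^m$. Finally, let $\widetilde D_j$ be the arc formed by $K_j^r$, $D_j$ and $K_{j+1}^l$, with indices modulo $n$. It is also the arc formed by $Q_j^r$ and $Q_{j+1}^l$.

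A \emph{letter} is an object $\tau$ of $\C(\varphi)$ localised in one of the arcs $K_j^l,K_j^m,K_j^r$. For each letter choose a sector $\hat\tau$ of $\omega$ localised in the same arc, together with a unitary equivalence to $F(\tau)$. For a word $\tau$ in these letters, let $\hat\tau$ be the product of the corresponding sectors. The functor and its tensor structure assign to every intertwiner $t$ between words an intertwiner $\hat t$. This assignment preserves composition, adjoints, tensor products and braidings.

Letters in disjoint arcs commute, and their braiding (from left to right) is the operator $1$ for both states. We may therefore reorder such letters without changing $\hat t$. This is where we use that $F$ is braided.

Represent $\R_\varphi(K_j)$ normally on a separable Hilbert space $H_j$, and put
\[
Z=B(H_1)\,\overline\otimes\cdots\overline\otimes\,B(H_n)\,\overline\otimes\,M_\omega .
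\]
We regard $B(H_j)$ as the algebra of an ancilla in a product state in the cone $Q_j$. The endomorphisms $\hat\tau$ act on the factor belonging to $\omega$.

\begin{lemma}\label{lem:equiv}
There is a normal unital homomorphism $h_j:\R_\varphi(K_j)\to B(H_j)\,\overline\otimes\,\R_\omega(K_j)$, and there are unitaries $W_\tau$ in the latter algebra for the words $\tau$ in $K_j$, such that
\begin{equation}\label{eq:W}
W_\tau h_j(\tau(b))=\hat\tau(h_j(b))W_\tau,\qquad
W_\sigma h_j(t)=\hat tW_\tau,\qquad
W_{\tau\sigma}=\hat\tau(W_\sigma)W_\tau
\end{equation}
for $b\in\R_\varphi(K_j)$ and $t\in\Hom(\tau,\sigma)$.

Let $T_j^r$ be the von Neumann algebra generated by $h_j(\R_\varphi(K_j^r))$, by $\R_\omega(Q_j^r)$, and by the $W_\tau$ for letters $\tau$ in $K_j^r$. Define $T_j^l$ similarly. Then $T_j^l$, $T_j^r$ and $h_j(\R_\varphi(K_j^m))$ commute with each other, and the first two are properly infinite and injective.
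\end{lemma}
\begin{proof}
We drop the index $j$. In $\C(\varphi)\boxtimes\C(\varphi)$ consider $\Gamma=\bigoplus_\rho\rho\boxtimes\bar\rho$, summed over the irreducible classes. Composing with $d(\rho)^{1/2}$ times a standard solution of the conjugate equations gives natural isomorphisms $\Hom(\Gamma,X\boxtimes Y)\cong\Hom(\id,XY)$. They are unitary for the inner products defined by the categorical trace. Frobenius reciprocity then gives natural unitaries
\[
\Hom(\Gamma(\tau\boxtimes\id),X\boxtimes Y)\cong\Hom(\id,X\bar\tau Y)\cong\Hom((\id\boxtimes\tau)\Gamma,X\boxtimes Y).
\]
By the Yoneda lemma they are induced by a unitary $W_\tau:\Gamma(\tau\boxtimes\id)\to(\id\boxtimes\tau)\Gamma$, which is natural in $\tau$. Applying $W_\tau$ and then $W_\sigma$ gives $W_{\tau\sigma}$, since both induce the identity of $\Hom(\id,X\bar\sigma\bar\tau Y)$.

Choose the $\rho$ and $\bar\rho$ as letters in $K^m$, and realise $X\boxtimes Y$ as the endomorphism $X\otimes\hat Y$ of $\R_\varphi(K)\,\overline\otimes\,\R_\omega(Q)$. For $x=l,m,r$ put $N^x=\R_\varphi(K^x)\,\overline\otimes\,\R_\omega(Q^x)$, where $Q^m=K^m$. We form the direct sum $\Gamma$ with isometries in $N^m$. It is then an endomorphism of finite index which preserves $N^m$ and is trivial on $N^l$ and $N^r$. Put $h(b)=\Gamma(b\otimes1)$. The relations \eqref{eq:W} express that $W_\tau$ is an intertwiner, is natural, and is multiplicative.

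Let $\tau$ be a letter in $K^r$. By localisation $W_\tau\in N^m\vee N^r$, so it commutes with $N^l$. For $x\in N^m$ the intertwining relation reads $W_\tau\Gamma(x)=\Gamma(x)W_\tau$. The corresponding statements hold for a letter $\sigma$ in $K^l$. Consequently $\hat\sigma$ fixes $W_\tau$ and $\hat\tau$ fixes $W_\sigma$, so
\[
W_{\sigma\tau}=W_\tau W_\sigma,\qquad W_{\tau\sigma}=W_\sigma W_\tau.
\]
Naturality for $t=\varepsilon(\sigma,\tau)=1$, which has $\hat t=1$, shows that these are equal. This proves the commutation statements.

We have $N^r\subset T^r\subset(N^m\vee N^r)\cap\Gamma(N^m)'$. A conditional expectation of finite index from $N^m\vee N^r$ onto its image under $\Gamma$ maps $T^r$ into
\[
\Gamma\big((N^m\vee N^r)\cap(N^m)'\big)=\Gamma(N^r)=N^r.
\]
So $T^r$ is a finite index extension of the properly infinite injective factor $N^r$. It is therefore properly infinite and injective. The same argument applies to $T^l$.
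\end{proof}

The next step represents the transporters of $\varphi$ by those of $\omega$.

\begin{lemma}\label{lem:iota}
The maps $h_j$ have a common extension to a normal unital $*$-homomorphism $\iota:\Nh_\varphi(K_1,\dots,K_n)\to Z$. It satisfies
\[
\iota\big(\Nh_\varphi(K_j^r,K_{j+1}^l)\big)\subset T_j^r\vee T_{j+1}^l\qquad(j=1,\dots,n).
\]
\end{lemma}
\begin{proof}
By (S) for both states, the $h_j$ combine to a normal homomorphism $h$ on $N=N_\varphi(K_1,\dots,K_n)$. Sort an arbitrary word as $\tau=\tau_1\cdots\tau_n$ with $\tau_j$ in $K_j$, and put $W_\tau=W_{\tau_1}\cdots W_{\tau_n}$. By locality, \eqref{eq:W} holds with $h$ in place of $h_j$, for $b\in N$ and for products $t$ of intertwiners in the separate $K_j$. We want to set
\begin{equation}\label{eq:iota}
\iota(b\psi)=h(b)W_\tau^*\hat\psi,\qquad b\in N,\quad\psi\in\Hom(\id,\tau).
\end{equation}
Use this formula on the basis in Proposition~\ref{prop:klm}(iii). It defines a normal linear map.

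For a general word $\tau$, decompose each $\tau_j$ into irreducibles. This gives isometries $t\in\Hom(\tau',\tau)\cap N$ with $\sum tt^*=1$, and
\[
\iota(b\psi)=\sum_t h(bt)W_{\tau'}^*\hat t^*\hat\psi=h(b)W_\tau^*\sum_t\hat t\hat t^*\hat\psi .
\]
So \eqref{eq:iota} holds for all words. For $\psi'\in\Hom(\id,\sigma)$, the relations \eqref{eq:W} give
\begin{align*}
\iota(\psi)h(b)&=W_\tau^*\hat\tau(h(b))\hat\psi=h(\tau(b))\iota(\psi),\\
\iota(\psi)\iota(\psi')&=W_\tau^*\hat\tau(W_\sigma^*)\hat\psi\hat\psi'=W_{\tau\sigma}^*\hat\psi\hat\psi'=\iota(\psi\psi').
\end{align*}
Hence $\iota$ is multiplicative.

For the adjoint, choose solutions $r\in\Hom(\id,\bar\tau\tau)$ and $s\in\Hom(\id,\tau\bar\tau)$ of the conjugate equations, as products of solutions in the separate $K_j$. Then $\psi^*=r^*(\psi^*s)$ with $r\in N$ and $\psi^*s\in\Hom(\id,\bar\tau)$. Using $h(r^*)=\hat r^*W_{\bar\tau\tau}$ we find
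\[
\iota(\psi^*)=\hat r^*\,\hat{\bar\tau}(W_\tau)\,\hat\psi^*\hat s=\hat r^*\hat\psi^*\hat s\,W_\tau=\hat\psi^*W_\tau=\iota(\psi)^*.
\]

Finally, $\Nh_\varphi(K_j^r,K_{j+1}^l)$ is spanned by elements $b\psi$, where $b\in N_\varphi(K_j^r,K_{j+1}^l)$ and the word $\tau$ has one letter in each of these two arcs. The operators $h(b)$ and $W_\tau$ lie in $T_j^r\vee T_{j+1}^l$. The sector $\hat\tau$ is trivial outside $\widetilde D_j$, so by duality
\[
\hat\psi\in\R_\omega(\widetilde D_j)=\R_\omega(Q_j^r)\vee\R_\omega(Q_{j+1}^l).
\]
This argument also applies to $j=n$, where $\widetilde D_n$ contains the cut.
\end{proof}

To return from von Neumann algebras to spins we use an approximation argument in the style of Powers~\cite{Po}.

\begin{lemma}\label{lem:lattice}
Let $\pi$ be a separable representation of a spin system $\A$, and let $\A'$ be another spin system. Suppose that a unital $*$-homomorphism $f:\A'\to\pi(\A)''$ maps $\A'(I)$ into $\pi(\A(I))''$ for the arcs $I$ of a partition. Then there is a layer $k$ for this partition such that $(\pi\otimes\pi_\eta)\circ k$ is contained in a multiple of $f$.
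\end{lemma}
\begin{proof}
Take a copy of $\A'$ as ancilla, and enumerate its spins as $x_1,x_2,\dots$. Let $s_m$ be the unitary that swaps $f(\A'_{x_m})$ with the ancilla at $x_m$. It lies in $\pi(\A(I))''\otimes\A'_{x_m}$, where $I$ contains the direction of $x_m$. Put $S_m=s_m\cdots s_1$, and fix a dense sequence of vectors $\xi_i$.

By Kaplansky's theorem we can inductively choose local unitaries $g_m\in\A(I)\otimes\A'_{x_m}$ such that, with $G_m=g_m\cdots g_1$,
\[
\|(g_m-s_m)G_{m-1}\xi_i\|<2^{-m}\qquad(i\le m).
\]
For $y$ supported on the first $m$ spins put $k(y)=G_m^*(1\otimes y)G_m$. Later gates commute with $1\otimes y$, so this does not depend on $m$. Gates in different cones commute, so $k$ extends to a layer.

The unitaries $S_m^*G_m$ converge strongly to an isometry $U$. For $y$ as above we have $S_m^*(1\otimes y)S_m=f(y)\otimes1$. Hence $Uk(y)=(f(y)\otimes1)U$.
\end{proof}

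We can now prove the main result.

\begin{theorem}\label{thm:main}
For rational states $\omega$ and $\varphi$ the following are equivalent.
\begin{enumerate}[(i)]
\item For every $\delta>0$, two layers of width at most $\delta$ convert $\omega$ into $\varphi$.
\item Some channel of width at most $1/100$ converts $\omega$ into $\varphi$.
\item There is a unitary braided tensor functor $\C(\varphi)\to\C(\omega)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:nec}. Assume (iii), and carry out the construction above with all $Q_j$ and $\widetilde D_j$ shorter than $\delta$.

A properly infinite injective von Neumann algebra with separable predual is generated by a unital copy of the UHF algebra of type $2^\infty$~\cite{Co,EW}. Define an intermediate spin system $\A_1$ as follows. In the cones $K_j^m$ it has the spins of $\varphi$, and in the cones $Q_j^l$ and $Q_j^r$ it has qubits. Let $f_1:\A_1\to Z$ be given by $h_j\circ\pi_\varphi$ on $K_j^m$, and by generating representations in $T_j^l$ and $T_j^r$ on $Q_j^l$ and $Q_j^r$. By Lemma~\ref{lem:equiv} this is a homomorphism, and it maps $\A_1(Q_j)$ into $B(H_j)\,\overline\otimes\,\R_\omega(Q_j)$. Lemma~\ref{lem:lattice} gives a first layer, for the partition $\{Q_j\}$. Its output representation $\pi_1$ is contained in a multiple of $f_1$. There is thus a normal homomorphism $\kappa:f_1(\A_1)''\to\pi_1(\A_1)''$ with $\kappa\circ f_1=\pi_1$.

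Let $\chi_j$ be the homomorphism of Lemma~\ref{lem:compress} for $\varphi$ and $D_j\Subset\widetilde D_j$. The composition $\chi=\chi_1\cdots\chi_n$ fixes each $\R_\varphi(K_j^m)$ pointwise. It maps $\R_\varphi(\widetilde D_j)$ into $\Nh_\varphi(K_j^r,K_{j+1}^l)$. These algebras generate $M_\varphi$, so the range of $\chi$ lies in the domain of $\iota$. By Lemma~\ref{lem:iota},
\[
\iota\chi(\R_\varphi(I))\subset f_1(\A_1(I))''
\]
for every arc $I$ of the partition $\{K_j^m,\widetilde D_j\}$.

Apply Lemma~\ref{lem:lattice} to $\pi_1$ and $f_2=\kappa\circ\iota\circ\chi\circ\pi_\varphi$. This gives the second layer. The final representation is contained in a multiple of $f_2$, which is normal with respect to $\pi_\varphi$. As $M_\varphi$ is a factor, it is quasi-equivalent to $\pi_\varphi$.
\end{proof}

\section{Mixed-state phases}\label{sec:phases}
Write $\omega\succeq\varphi$ if the conditions of Theorem~\ref{thm:main} hold. Two rational states are in the same \emph{phase} if $\omega\succeq\varphi$ and $\varphi\succeq\omega$.

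Let $\C$ be a unitary braided fusion category. Among its full fusion subcategories that admit a braided functor from $\C$, choose one of least dimension. We call it the \emph{core} of $\C$. A \emph{transparent boson} is a non-trivial simple object with trivial twist, whose monodromy with every object is trivial.

\begin{corollary}\label{cor:phases}
Let $\omega$ and $\varphi$ be rational.
\begin{enumerate}[(i)]
\item They are in the same phase if and only if the cores of $\C(\omega)$ and $\C(\varphi)$ are braided equivalent.
\item Suppose that $\C(\varphi)$ has no transparent bosons. Then $\omega\succeq\varphi$ if and only if $\C(\varphi)$ is equivalent to a full braided subcategory of $\C(\omega)$. If neither category has transparent bosons, the states are in the same phase if and only if $\C(\omega)\simeq\C(\varphi)$.
\item A pure product state can be converted into $\varphi$ if and only if $\C(\varphi)\simeq\operatorname{Rep}(G)$, with its usual symmetry, for a finite group $G$.
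\end{enumerate}
\end{corollary}
\begin{proof}
There are braided functors in both directions between a category and its core. By minimality, the image of any braided endofunctor of a core generates the core. Such a functor is an equivalence, since source and target have the same dimension~\cite[Section 6.3]{EGNO}. If there are braided functors in both directions between two cores, both compositions are therefore equivalences, and so are the functors. This proves (i), and shows that the core is well defined.

Suppose that a braided functor maps a non-trivial simple object $\tau$ to an object containing the unit. The twist of $\tau$ is a scalar, and so is the partial trace over $\sigma$ of its monodromy with any $\sigma$. Evaluating on the unit summand shows that these scalars are $1$ and $d(\sigma)$. So $\tau$ is a transparent boson. If there are none, every braided functor is fully faithful by Frobenius reciprocity. This gives (ii).

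A pure product state is rational with $\mu=1$. A braided functor to its category is a symmetric fibre functor, so (iii) follows from Tannaka--Krein duality.
\end{proof}

Part (ii) includes all modular categories. No chiral central charge enters, which agrees with the fact that a channel may prepare an invertible state together with its inverse and discard the latter. Part (iii) shows that the full category cannot be an invariant of two-way conversion. The same phenomenon motivates the finer notion of phase proposed in~\cite{SL}.

\section{The dephased quantum double model}\label{sec:qd}
Let $G$ be a finite abelian group, and let $\omega_0$ be the translation invariant ground state of its quantum double model~\cite{FN}. A \emph{Weyl operator} is a product of group translations and characters on finitely many edges. Modulo phases these form a discrete abelian group $\mathcal P$. Allowing infinitely many edges gives the compact dual group of \emph{formal} Weyl operators, which acts on $\A$ by conjugation.

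Pair each vertex with the face to its north-east, and call the pair a \emph{cell}. For an anyon label $a=(\chi,c)\in\widehat G\times G$ and a cell $s$, let $S_s^a$ be the product of the star operator for $c$ and the plaquette operator for $\chi$. These operators commute. For a function $h$ from cells to labels, put $\partial h=\prod_sS_s^{h(s)}$. This is a formal Weyl operator. We choose signs so that, when $h$ equals $a$ on a region and is trivial elsewhere, $\partial h$ is a string of type $a$ along the boundary.

Fix a subgroup $B\subset\widehat G\times G$, and let $\mathcal S$ be the group generated by the $S_s^b$ with $b\in B$. The commutation phases of a Weyl operator with these generators form its \emph{syndrome}, a finitely supported function from cells to $\widehat B$. We use two elementary facts.
\begin{itemize}
\item[(W1)] The component of $\partial h$ on an edge depends only on differences of $h$ between nearby cells. If $\partial h$ is trivial near a path of cells, then $h$ is constant along the path.
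\item[(W2)] Every syndrome has trivial total charge. Every configuration with trivial total charge on a finite path is the syndrome of a product of string operators near that path.
\end{itemize}

Let $\mathcal G$ be the compact group of formal Weyl operators that commute with $\mathcal S$, and let $\omega_B$ be the average of $\omega_0$ over $\mathcal G$. This state equals $1$ on $\mathcal S$ and vanishes on all Weyl operators not proportional to an element of $\mathcal S$. It describes complete dephasing by the anyons that braid trivially with $B$, as considered in~\cite{SP,EC,WWW}. Let $q(a)$ be the statistics phase of $a$ in the pure model. Up to a choice of orientation, $q(\chi,c)=\chi(c)$.

\begin{theorem}\label{thm:qd}
The state $\omega_B$ is rational with $\mu=|B|$. Its category is the pointed braided category with group $B$ and quadratic form $q|_B$.
\end{theorem}
\begin{proof}
Finitely many spins form a matrix tensor factor of $M$. In checking (S) and (R) we may therefore remove a large disc from the cones involved.

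\emph{Splitting.} Let $P$ and $P'$ be Weyl operators in two separated cones with the disc removed. Suppose that $PP'$ is proportional to $\partial h$, with $h$ finitely supported and $B$-valued. By (W1), $h$ is constant, hence trivial, on the connected region away from the cones. So $P$ and $P'$ are separately proportional to elements of $\mathcal S$, and $\omega_B$ is a product state for the two regions. The same argument applies to a disc and the exterior of a larger disc, after subtracting the constant value of $h$ on the annulus. Thus $\omega_B$ is a factor state~\cite[Theorem 2.6.10]{BR}, and (S) holds.

\emph{Relative commutants.} The algebra $\mathcal S''$ consists of the bounded functions of the syndrome. The group $\mathcal G$ preserves $\omega_B$ and so acts on $M$. Its dual is $\mathcal P/\mathcal S$, and its spectral subspaces are the spaces $P\mathcal S''$. It preserves the algebra of every region. The relative commutant of such an algebra is therefore the weakly closed span of its elements of the form $Pf$ with $f\in\mathcal S''$.

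Let $O$ be a cone or a union of two separated cones. Obtain $O\supset O_1\supset\dots\supset O_4$ by repeatedly removing a boundary strip of fixed large width. Suppose that $x=Pf\ne0$ commutes with $\A(O)$. Weyl operators in $O$ with trivial syndrome commute with $f$, hence with $P$. By Pontryagin duality, $P$ agrees on $O$ with $\partial h$ for some $B$-valued function $h$. By (W1), $h$ is constant on each component of $O_1$ up to finitely many cells. Multiplying $P$ by an element of $\mathcal S$, we may thus assume that it is trivial on $O_2$. Then $f$ commutes with $\A(O_2)$. By (W2), it depends only on the syndrome outside $O_3$ and on the total charge in each component of $O_3$.

If $O$ is a single cone, that total charge is determined by the syndrome outside. So $x$ lies in the algebra $\R(Y)$ of the complement $Y$ of $O_4$. For $O=I^c$ and $I\Subset J$, only finitely many spins of $Y$ lie outside the cone $J$, and $x$ commutes with them. This proves (H).

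If $O$ consists of the gaps of $(J,L)$, we obtain
\[
\Nh(J,L)\subset\overline{\sum_{b\in B}\R(Y)u_b},
\]
where $u_b\in\mathcal S''$ is the product of the $S_s^b$ over one component of $O_3$. Enlarge $Y$ to the union of a disc and two separated cones slightly wider than $J$ and $L$. For a label $a$, let $\gamma_a$ be conjugation by two semi-infinite strings outside $Y$, ending with charges $a$ and $a^{-1}$ in the two components of $O_3$. This formal operator is a Weyl operator times an element of $\mathcal G$, so $\gamma_a$ acts on $M$. It fixes $\R(Y)$ pointwise and multiplies $u_b$ by the braiding phase of $a$ and $b$.

The $\gamma_a$ thus define an action of $\widehat B$ on $\Nh(J,L)$, with fixed points $\R(Y)\cap\Nh(J,L)$. For almost all pairs this is $N(J,L)$, by (S) and \eqref{eq:hd}. So (F) holds, with $\mu\le|B|$.

\emph{Recovery.} Let $O$ be the cone $D$ with the disc removed. Let $e\in\mathcal S''$ project onto trivial syndrome at all cells whose generators touch $O$. Let $N_0\subset\R(O^c)$ be generated by the Weyl operators outside $O$ that have trivial syndrome at these cells. Then $e$ commutes with $N_0$, and $N_0$ contains the algebra of the cone $\widetilde D^c$ with the disc removed.

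For $x\in M$, average $exe$ over the elements of $\mathcal G$ supported in $O$. Only components $Pf$ with $P$ supported outside $O$, modulo $\mathcal S$, survive. So the result lies in $N_0e$. Compose with the isomorphism $N_0e\cong N_0z$, where $z\in N_0$ is the central support of $e$ in $N_0'$. This is the map required in (R).

\emph{Sectors.} Let $b\in B$, and take a cone with boundary rays inside $J$ and $L$. The product of the $S_s^b$ over this cone converges strongly in $\mathcal S''$. It implements conjugation by two semi-infinite strings along the rays, up to a local operator. Conjugation by one such string is therefore a sector $\rho_b$, and $\rho_b\rho_{b'}\cong\rho_{bb'}$. If $b$ is non-trivial, the transporter just described is moved by some $\gamma_a$, so it is not in $N(J,L)$. Hence $\rho_b$ is non-trivial.

We have found $|B|$ inequivalent invertible sectors. By Proposition~\ref{prop:klm} there are no others, and $\mu=|B|$. The statistics phase of $\rho_b$ is determined by the commutation relations of Weyl operators alone, so it equals $q(b)$. The quadratic form determines a pointed braided category~\cite{JS}.
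\end{proof}

For $B=\widehat G\times G$ we recover the index $|G|^2$ anticipated in~\cite{FN}. A braided functor between pointed categories exists exactly when there is a group homomorphism preserving the quadratic forms~\cite{JS}. Theorem~\ref{thm:main} thus gives the following.

\begin{corollary}
Let $B$ and $B'$ be subgroups of the anyon groups of two abelian quantum double models. Then $\omega_B\succeq\omega_{B'}$ if and only if there is a homomorphism $B'\to B$ that preserves $q$.
\end{corollary}

For the toric code the five subgroups give three phases. The pure state lies strictly above the state in which only the fermion survives. That state lies strictly above the trivial phase, which contains the other three. By Corollary~\ref{cor:phases}(ii), every rational state whose only non-trivial anyon is a transparent fermion belongs to the middle phase, whatever its microscopic origin.

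\section{Outlook}
Rationality is a hypothesis in Theorem~\ref{thm:main}, and we have verified it only for the states of Section~\ref{sec:qd}. We expect it to hold for dephased non-abelian quantum double and Levin--Wen models, and for partial decoherence away from thresholds. We have also not determined which braided fusion categories occur, so Corollary~\ref{cor:phases} gives a complete invariant without describing its range.

Our hypotheses contain no radial length scale, and neither do the gates that we construct. Replacing them by gates of bounded or slowly growing diameter would require uniform versions of (S) and (R). It would also be interesting to know whether the full category, rather than its core, classifies rational states under the locally reversible channels of~\cite{SL}.

\end{document}
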